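\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}
\def\Tr{\mathop{\rm Tr}}
\newcommand{\uu}{\underline{u}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\umu}{\underline{\mu}}

\begin{document}

\noindent
{\Large {\bf The Painlev\'e VI Equation from the Reduced
$\widehat{GL}(3,{\mathbb C})$ Hierarchy by Condensation of a Determinant}}
\vskip 9 mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Aratyn and van de Leur that the tau
function of the self-similar $\widehat{GL}(3,{\mathbb C})$ hierarchy solves the
$\sigma$-form of the Painlev\'e VI equation, and that explicit determinants
supply rational solutions. The $\sigma$-form, with its four parameters, is read
off from one step of Gaussian elimination in a $3\times3$ characteristic matrix.
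The same identity gives the converse statement. The determinants are handled as
Wronskians, with no use of fermions.
\end{abstract}

\section{Introduction}

A tau function of an integrable hierarchy that is homogeneous in the times often
obeys a Painlev\'e equation. Aratyn and van de Leur \cite{AL} showed that the
three-component KP hierarchy leads in this way to the $\sigma$-form
\cite{JM,Okamoto} of the Painlev\'e VI equation,
\begin{equation}
\sigma'\bigl(t(t-1)\sigma''\bigr)^2
+\bigl(\sigma'[2\sigma-(2t-1)\sigma']+v_1v_2v_3v_4\bigr)^2
=\prod_{k=1}^4(\sigma'+v_k^2),
\label{jmo}
\end{equation}
and they constructed a family of rational solutions. Our aim is to prove their
theorem by a few lines of linear algebra.

Let $\uu,\unu,\umu$ be the $N\times N$ diagonal matrices with complex entries
$u_i,\nu_i,\mu_i$, and let $g\in GL(N,{\mathbb C})$. The self-similar
Riemann--Hilbert problem is
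\begin{equation}
\Theta(u,z)\,e^{z\uu}\,z^{\unu}\,g\,z^{-\umu}=\Pi(u,z).
\label{rh}
\end{equation}
Here $\Pi$ is holomorphic and invertible for $|z|\le1$, the matrix
$\Theta=1+\theta z^{-1}+\cdots$ is holomorphic and invertible for
$1\le|z|\le\infty$, and both are holomorphic in $u$. As we recall in Section 2,
the wave matrix $\Psi=\Theta e^{z\uu}z^{\unu}$ then satisfies
\begin{equation}
z\partial_z\Psi=(z\uu+L)\Psi,\qquad
\partial_j\Psi=(zE_{jj}+V_j)\Psi,
\label{lin}
\end{equation}
where $\partial_j=\partial/\partial u_j$, the $E_{jj}$ are matrix units, $L$ and
$V_j$ do not depend on $z$, and $L$ has the eigenvalues $\mu_1,\dots,\mu_N$. To
allow arbitrary complex exponents, we call any formal series
$\Theta=1+\theta z^{-1}+\cdots$ with these properties a \emph{solution of the
reduced hierarchy}. Its tau function is defined, up to a constant factor, by
\begin{equation}
\partial_j\log\tau=-\theta_{jj}.
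\label{taudef}
\end{equation}
We work locally in $u$, at points where the $u_i$ are distinct.

Put $R^2=\frac12\sum_i(\mu_i^2-\nu_i^2)$. For $N=3$ put
$h=u_2-u_1$, $t=(u_2-u_1)/(u_3-u_1)$ and
\begin{equation}
v_i=\frac{\nu_1+\nu_3}{2}-\mu_i\quad(i=1,2,3),\qquad
v_4=\frac{\nu_1-\nu_3}{2},
\label{v}
\end{equation}
and let $e_1,\dots,e_4$ be the elementary symmetric functions of
$v_1,\dots,v_4$. The theorem consists of the following three statements.

\medskip
\noindent{\bf (A)} {\it For $N=3$, the tau function of every solution of the
reduced hierarchy, and in particular of every factorization \eqref{rh}, has the
form $\tau=h^{R^2}\tau_0(t)$, and
\begin{equation}
\sigma=t(t-1)\frac{d\log\tau_0}{dt}-v_4^2\,t-R^2-\frac{e_2}{2}
\label{sigma}
\end{equation}
satisfies \eqref{jmo} with the parameters \eqref{v}.}

\medskip
\noindent{\bf (B)} {\it Let $\nu_i,\mu_i$ $(i=1,2,3)$ be complex numbers with
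$\sum\nu_i=\sum\mu_i$. Every solution $L(t)$ of the generalized Euler top
equations \eqref{lax} with diagonal entries $\nu_i$ and eigenvalues $\mu_i$
gives, through \eqref{sigmaL}, a solution of \eqref{jmo}. Every solution of
\eqref{jmo} with $\sigma''\not\equiv0$ arises in this way near a generic point.}

\medskip
\noindent{\bf (C)} {\it Let $\nu_i,\mu_j$ be non-negative integers with
$\sum\nu_i=\sum\mu_j=n$. Define the $n\times n$ matrix
\begin{equation}
T(u)=\left(g_{ij}\,\frac{u_i^{\,l-r}}{(l-r)!}\right)_{(i,r),\,(j,l)},
\qquad 0\le r<\nu_i,\quad 0\le l<\mu_j,
\label{T}
\end{equation}
where the entries with $l<r$ are zero. Wherever $\det T\ne0$, the factorization
\eqref{rh} exists and has the tau function $\tau=\det T$. If $N=3$ and
$\det T\not\equiv0$, then $\tau_0=t^{-R^2}\det T(0,t,1)$, and \eqref{sigma} is a
rational solution of \eqref{jmo}.}

\medskip
Adding one constant to all $\nu_i$ and $\mu_j$ changes none of
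$z^{\unu}gz^{-\umu}$, $R^2$ and $v_k$. So non-negativity in (C) is only a
normalization. Note also that every quadruple $(v_1,\dots,v_4)$ occurs in (B).

The link between \eqref{lin} and Painlev\'e VI has been established in two ways.
One passes to a $2\times2$ Schlesinger system by duality or by a Laplace
transform \cite{Harnad,Mazzocco,KK,DG}. The other, due to Conte, Grundland and
Musette \cite{CGM} and to Aratyn and van de Leur \cite{AL}, eliminates variables
between two first integrals. This gives an equation of second degree, which must
be expanded, brought to normal form and compared with \eqref{jmo} coefficient by
coefficient. In \cite{AL} the $v_k^2$ then have to be found as the roots of a
quartic. Lorenzoni \cite{Lor} follows the same route and proves the converse by
quadratures. The determinants are obtained in \cite{AL,AL2} from a semi-infinite
wedge space and the boson--fermion correspondence.

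The new step below is Chi\`o's classical condensation of a determinant, applied
to the characteristic matrix of $L$. It produces the polynomial
$\prod_{k=1}^4(\lambda+v_k)$ already factored, with three factors from the
eigenvalues and the fourth from the pivot, and \eqref{jmo} follows at once. There
is no normal form to find and no quartic to solve. Two related ideas should be
mentioned. Boalch \cite{Boalch} realized Okamoto's symmetry as a permutation of
the $\mu_i$. Polynomial $2\times2$ matrices whose determinant has the Painlev\'e
parameters as its zeros occur in the difference Lax pairs of Arinkin and Borodin
\cite{AB} and of Ormerod and Rains \cite{OR}.

Our other tools are standard. The derivation of the Lax equation is the dressing
argument used in \cite{AL}, cut down to what is needed. The proof of (C) adapts
the Wronskian construction of Sato theory \cite{OSTT}. For the same mechanism in
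the language of Hermite--Pad\'e approximation see \cite{IMT}.

In Section 2 we prove (A) and (B), and in Section 3 we prove (C). Neither section
relies on any cited result. Section 4 recalls Okamoto's passage from $\sigma$ to
the Painlev\'e VI transcendent and works out an example.

\section{The Self-Similar $\widehat{GL}(N,{\mathbb C})$ Hierarchy}

Suppose first that \eqref{rh} holds. Then
$\Psi=\Theta e^{z\uu}z^{\unu}=\Pi z^{\umu}g^{-1}$, so
\[
\begin{aligned}
(z\partial_z\Psi)\Psi^{-1}
&=\bigl(z\partial_z\Theta+\Theta(z\uu+\unu)\bigr)\Theta^{-1}
=(z\partial_z\Pi+\Pi\umu)\,\Pi^{-1},\\
(\partial_j\Psi)\Psi^{-1}
&=(\partial_j\Theta+z\Theta E_{jj})\,\Theta^{-1}
=(\partial_j\Pi)\,\Pi^{-1}.
\end{aligned}
\]
Both functions are therefore entire in $z$. At infinity they equal $z\uu+O(1)$
and $zE_{jj}+O(1)$, so Liouville's theorem gives \eqref{lin}. Setting $z=0$ shows
that $L=\Pi(u,0)\,\umu\,\Pi(u,0)^{-1}$. Thus $\Theta$ is a solution of the reduced
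hierarchy.

Now take any solution of the reduced hierarchy. In terms of $\Theta$, equations
\eqref{lin} read
\[
z\partial_z\Theta+\Theta(z\uu+\unu)=(z\uu+L)\Theta,\qquad
\partial_j\Theta+z\Theta E_{jj}=(zE_{jj}+V_j)\Theta .
\]
The coefficients of $z^0$ give
\begin{equation}
L=\unu+[\theta,\uu],\qquad V_j=[\theta,E_{jj}].
\label{LV}
\end{equation}
In particular $L_{ii}=\nu_i$, whence $\sum\nu_i=\sum\mu_i$. The diagonal entries
of the coefficients of $z^{-1}$ give
\begin{equation}
-\theta_{jj}=\sum_{k\ne j}\frac{L_{jk}L_{kj}}{u_j-u_k},\qquad
\partial_j\theta_{ii}=\theta_{ij}\theta_{ji}\quad(i\ne j).
\label{diag}
\end{equation}
The last expression is symmetric in $i$ and $j$, so $\tau$ exists. The first
relation implies
\begin{equation}
\sum_j\partial_j\log\tau=0,\qquad
\sum_ju_j\partial_j\log\tau=\sum_{j<k}L_{jk}L_{kj}
=\tfrac12\Tr(L^2-\unu^2)=R^2 .
\label{hom}
\end{equation}
Finally, the $z^0$ term of the compatibility condition of \eqref{lin} is
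$\partial_jL=[V_j,L]$.

\subsection{The case $N=3$. Euler top equations}

For $N=3$, relations \eqref{hom} say that $\tau=h^{R^2}\tau_0(t)$. Keep $u_1$ and
$u_3$ fixed, so that $'=d/dt=(u_3-u_1)\partial_2$ and $h'/h=1/t$. By \eqref{LV},
the equation $\partial_2L=[V_2,L]$ becomes
\begin{equation}
L'=[V,L],\qquad
V=\frac1t\begin{pmatrix}0&L_{12}&0\\L_{21}&0&0\\0&0&0\end{pmatrix}
+\frac1{t-1}\begin{pmatrix}0&0&0\\0&0&L_{23}\\0&L_{32}&0\end{pmatrix}.
\label{lax}
\end{equation}
This flow preserves the spectrum of $L$. It also preserves the diagonal, since
$[V,L]$ has zero diagonal. Written for the off-diagonal entries of
$t^{\unu}Lt^{-\unu}$, it is the generalized Euler top system of \cite{AL}. The
quadratic and cubic constraints imposed there say that the eigenvalues of $L$ are
the $\mu_i$.

Set
\[
a=L_{12}L_{21},\qquad b=L_{23}L_{32},\qquad c=L_{13}L_{31},
\]
so that $a+b+c=R^2$. By \eqref{taudef} and \eqref{diag},
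\[
t(t-1)(\log\tau_0)'=(t-1)(a-R^2)+tb=R^2-a-tc .
\]
The function \eqref{sigma} is therefore
\begin{equation}
\sigma=-a-t\,(c+v_4^2)-\frac{e_2}{2}.
\label{sigmaL}
\end{equation}
So (A) will follow from the first half of (B).

\subsection{Condensation and the $\sigma$-form}

Let $L(t)$ be as in (B). Four of the entries of \eqref{lax} are
\[
\begin{aligned}
L_{12}'&=\frac{\nu_2-\nu_1}{t}L_{12}-\frac{L_{13}L_{32}}{t-1},&\qquad
L_{13}'&=-\frac{L_{12}L_{23}}{t(t-1)},\\
L_{21}'&=\frac{\nu_1-\nu_2}{t}L_{21}+\frac{L_{23}L_{31}}{t-1},&\qquad
L_{31}'&=\frac{L_{32}L_{21}}{t(t-1)}.
\end{aligned}
\]
Hence $a'=-tc'=X/(t-1)$, where $X=L_{12}L_{23}L_{31}-L_{13}L_{32}L_{21}$. Write
$s=-c-v_4^2$. Differentiating \eqref{sigmaL} we find
\begin{equation}
s=\sigma',\qquad a=t\sigma'-\sigma-\frac{e_2}{2},\qquad X=t(t-1)\sigma''.
\label{jet}
\end{equation}

It remains to find the algebraic relation between $s$, $a$ and $X$. For any
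$3\times3$ matrix $K$, elimination with the pivot $K_{33}$ gives Chi\`o's
identity
\[
K_{33}\det K=
\begin{vmatrix}
K_{11}K_{33}-K_{13}K_{31}&\;K_{12}K_{33}-K_{13}K_{32}\\
K_{21}K_{33}-K_{23}K_{31}&\;K_{22}K_{33}-K_{23}K_{32}
\end{vmatrix}.
\]
Take $K=\bigl(\lambda+\frac12(\nu_1+\nu_3)\bigr)I-L$. Then $K_{11}=\lambda-v_4$
and $K_{33}=\lambda+v_4$, so the upper left entry is $\lambda^2+s$. Hence, as
polynomials in $\lambda$,
\begin{equation}
(\lambda+v_4)\det K\equiv-(L_{12}\lambda+p)(L_{21}\lambda+q)
\pmod{\lambda^2+s},
\label{chio}
\end{equation}
where
\begin{equation}
p=v_4L_{12}+L_{13}L_{32},\qquad q=v_4L_{21}+L_{23}L_{31}.
\label{pq}
\end{equation}
Since $L$ has the eigenvalues $\mu_i$, the left side of \eqref{chio} is
\[
F(\lambda)=\prod_{k=1}^4(\lambda+v_k)\equiv F_0+F_1\lambda,\qquad
F_0=s^2-e_2s+e_4,\quad F_1=e_3-e_1s .
\]
Thus \eqref{chio} amounts to the two equations
\begin{equation}
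pq=as-F_0,\qquad L_{12}\,q+L_{21}\,p=-F_1 .
\label{two}
\end{equation}
But $X=L_{12}\,q-L_{21}\,p$, and so
\begin{equation}
X^2=F_1^2-4a(as-F_0).
\label{disc}
\end{equation}
Multiply by $s$ and complete the square:
\begin{equation}
sX^2+(F_0-2as)^2=F_0^2+sF_1^2
=F(\sqrt{-s})\,F(-\sqrt{-s})=\prod_{k=1}^4(s+v_k^2).
\label{norm}
\end{equation}
By \eqref{jet}, $F_0-2as=\sigma'[2\sigma-(2t-1)\sigma']+e_4$. So \eqref{norm} is
equation \eqref{jmo}. This proves (A) and the first half of (B).

\subsection{From the $\sigma$-form back to the Euler top}

Let $\sigma$ solve \eqref{jmo} with $\sigma''\not\equiv0$. Define $s,a,X$ by
\eqref{jet} and put $c=-s-v_4^2$. Since $s'=\sigma''$ and $a'=t\sigma''$, all four
of $s,a,c,X$ are non-zero at a generic point $t_0\ne0,1$. There \eqref{jmo}, that
is \eqref{norm}, implies \eqref{disc}.

With these values at $t_0$, define a matrix $L(t_0)$ by
\[
L_{ii}=\nu_i,\quad L_{21}=L_{31}=1,\quad L_{12}=a,\quad L_{13}=c,
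\]
and choose $L_{32}$ and $L_{23}$ in \eqref{pq} so that
\[
p=-\frac{X+F_1}{2},\qquad q=\frac{X-F_1}{2a}.
\]
Then $L_{12}q-L_{21}p=X$, and \eqref{two} holds because of \eqref{disc}. Identity
\eqref{chio} does not involve the spectrum of $L$, and together with \eqref{two}
it shows that $\lambda^2+s$ divides
\[
(\lambda+v_4)\Bigl(\det K-\prod_{i=1}^3(\lambda+v_i)\Bigr).
\]
The first factor is prime to $\lambda^2+s$ because $c\neq0$. The second has degree
at most one because $\sum\nu_i=\sum\mu_i$, so it vanishes. Hence $L(t_0)$ has the
eigenvalues $\mu_i$.

Solve \eqref{lax} with this initial value. By Section 2.2, formula \eqref{sigmaL}
gives a solution of \eqref{jmo} whose value and first two derivatives at $t_0$
are those of $\sigma$. As $sX\ne0$, near these values \eqref{jmo} can be solved
holomorphically for the second derivative. The two solutions therefore coincide,
which completes the proof of (B).

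\section{The tau function as a Wronskian}

We turn to (C), for any $N$. For $r\ge0$ consider the row vectors
\[
\varphi_{i,r}(z)=z^re^{zu_i}\,(g_{i1},\dots,g_{iN}).
\]
Let $\rho_{i,r}\in{\mathbb C}^n$ list the Taylor coefficients of
$z^0,\dots,z^{\mu_j-1}$ in the $j$-th component of $\varphi_{i,r}$, for
$j=1,\dots,N$. The rows of $T$ are the $\rho_{i,r}$ with $r<\nu_i$, and
\begin{equation}
\partial_k\rho_{i,r}=\delta_{ik}\,\rho_{i,r+1}.
\label{shift}
\end{equation}
Where $\det T\neq0$ these rows form a basis. So there are unique coefficients
$\theta^{(m)}_{ik}$, rational in $u$, with
\begin{equation}
\rho_{i,\nu_i}+\sum_{k=1}^N\sum_{m=1}^{\nu_k}\theta^{(m)}_{ik}\,\rho_{k,\nu_k-m}=0 .
\label{rel}
\end{equation}
Put $\theta^{(m)}_{ik}=0$ for $m>\nu_k$ and
$\Theta=1+\sum_{m\ge1}\theta^{(m)}z^{-m}$.

The $i$-th row of $\Theta e^{z\uu}z^{\unu}g$ is the left side of \eqref{rel} with
$\varphi$ in place of $\rho$. It is entire, and \eqref{rel} says that its $j$-th
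component is divisible by $z^{\mu_j}$. Hence
$\Pi=\Theta e^{z\uu}z^{\unu}gz^{-\umu}$ is entire. Since $\sum\nu_i=\sum\mu_j$,
\[
\det\Pi=e^{z(u_1+\dots+u_N)}\det g\,\det\Theta .
\]
So $\det\Theta$ is entire as well. It tends to $1$ at infinity and is therefore
equal to $1$. Thus $\Theta$ and $\Pi$ are invertible, and they solve \eqref{rh}.

Now differentiate $\det T$ with respect to $u_i$, one row at a time. By
\eqref{shift} every term vanishes except the one in which $\rho_{i,\nu_i-1}$ is
replaced by $\rho_{i,\nu_i}$. By \eqref{rel} this gives
\[
\partial_i\det T=-\theta^{(1)}_{ii}\det T .
\]
(If $\nu_i=0$, both sides are zero.) This is \eqref{taudef}, so $\tau=\det T$.

By \eqref{hom}, a non-zero polynomial $\det T$ is translation invariant and
homogeneous of degree $R^2$. For $N=3$ it follows that
$\Delta(t)=\det T(0,t,1)$ is not identically zero and that
$\tau_0=t^{-R^2}\Delta$. By (A), the rational function
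\begin{equation}
\sigma=t(t-1)\frac{\Delta'}{\Delta}-(R^2+v_4^2)\,t-\frac{e_2}{2}
\label{rat}
\end{equation}
solves \eqref{jmo}. This proves (C).

These are the determinants of \cite[Section 5]{AL}. To see this, add the integer
$m_1$ of that paper to all exponents, and let the columns of $g$ be its vectors
$w^{(j)}$, the column $w^{(j)}$ having the exponent $m_1-m_j$. Then $T(0,t,1)$ is
the matrix $T_{\unu}$ defined there, with rows and columns listed in reverse
order.

\section{Rational Painlev\'e VI solutions and an example}

As in \cite{AL}, the passage from $\sigma$ to the transcendent itself is made by
Okamoto's formula \cite{Okamoto}. It states that if $\sigma$ solves \eqref{jmo}
and $\sigma''\not\equiv0$, then
\begin{equation}
y=\frac{(v_3+v_4)\bigl(t(t-1)\sigma''+e_1\sigma'-e_3\bigr)
+(\sigma'-v_3v_4)(2t\sigma'-2\sigma-e_2)}
{2(\sigma'+v_3^2)(\sigma'+v_4^2)},
\label{y}
\end{equation}
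unless it is identically $0$, $1$ or $t$, solves
\[
\begin{split}
y''={}&\frac12\Bigl(\frac1y+\frac1{y-1}+\frac1{y-t}\Bigr)y'^2
-\Bigl(\frac1t+\frac1{t-1}+\frac1{y-t}\Bigr)y'\\
&+\frac{y(y-1)(y-t)}{t^2(t-1)^2}
\Bigl(\alpha+\beta\frac{t}{y^2}+\gamma\frac{t-1}{(y-1)^2}
+\delta\frac{t(t-1)}{(y-t)^2}\Bigr)
\end{split}
\]
with $2\alpha=(v_3-v_4)^2$, $-2\beta=(v_1+v_2)^2$, $2\gamma=(v_1-v_2)^2$ and
$1-2\delta=(v_3+v_4+1)^2$. For the parameters \eqref{v} this means
\[
\alpha=\frac{(\nu_3-\mu_3)^2}{2},\quad
\beta=-\frac{(\nu_2-\mu_3)^2}{2},\quad
\gamma=\frac{(\mu_1-\mu_2)^2}{2},\quad
\delta=\frac{1-(1+\nu_1-\mu_3)^2}{2}.
\]
When $\sigma$ is given by \eqref{rat}, the function $y$ is rational.

For example, take $\nu=(1,1,1)$ and $\mu=(2,1,0)$. Then $v=(-1,0,1,0)$, $R^2=1$
and $e_2=-1$. The $i$-th row of $T$ is $(g_{i1},\,g_{i1}u_i,\,g_{i2})$, so
\[
\Delta=g_{21}(g_{11}g_{32}-g_{12}g_{31})\,t-g_{31}(g_{11}g_{22}-g_{12}g_{21}).
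\]
For generic $g$ this is a multiple of $t-\xi$ with $\xi\ne0,1$. Formulas
\eqref{rat} and \eqref{y} give
\[
\sigma=\frac{(\xi-1)\,t}{t-\xi}+\frac12,\qquad
y=-\,\frac{t\,(t^2-2t+\xi)}{t^2-2\xi t+\xi},
\]
with $(\alpha,\beta,\gamma,\delta)=(\frac12,-\frac12,\frac12,-\frac32)$. Exchanging
$v_1$ and $v_3$ leaves $\sigma$ unchanged but gives $y\equiv t$, so the exception
made after \eqref{y} does occur.

\section{Conclusion}

The $\sigma$-form of the Painlev\'e VI equation is the norm, modulo
$\lambda^2+\sigma'$, of the condensation identity \eqref{chio}. The three
eigenvalues of $L$ and the pivot enter that identity only through the product
$\prod_k(\lambda+v_k)$. This explains why a $3\times3$ problem yields an equation
symmetric in four parameters. For integer exponents, the single linear relation
\eqref{rel} both solves the Riemann--Hilbert problem and identifies its tau
function.

\end{document}
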